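\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}

\title{The asymptotic number of maximal chains in Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

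\begin{document}

\begin{abstract}
We find the asymptotic number of maximal chains in the Tamari lattice on Dyck paths of height $n$.
It is a constant times $n^{\theta}g_n$, where $g_n$ is the number of standard tableaux of shifted staircase shape and $\theta>0$ is given by an explicit integral.
We further show that the length of a uniformly random maximal chain is $\binom n2-\theta\log n$, with Gaussian fluctuations of order $\sqrt{\log n}$.
The proof cuts a maximal chain into excursions away from a distributive sublattice and controls them with an action of $\mathfrak{sl}_2$.
\end{abstract}

\maketitle

\section{Introduction}
The Tamari lattice $\T_n$ is a partial order on the Dyck paths of height $n$ which goes back to Tamari \cite{Ta}.
It is the case $\nu=(\mathsf{NE})^n$ of the $\nu$-Tamari lattices of Pr\'eville-Ratelle and Viennot \cite{PV}, a family which also contains the $m$-Tamari lattices of \cite{BP}.
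Dermenjian \cite{De} studied the vertices of largest in-degree and out-degree in the Hasse diagrams of these lattices, which led him to the greedy order.
Intervals have been counted for the Tamari order \cite{Ch,BFP} and for the greedy order \cite{BC}.

Much less is known about the number $M_n$ of maximal chains of $\T_n$, that is, of directed paths from the bottom to the top of the Hasse diagram.
These are also the maximal green sequences \cite{Ke} of the linearly oriented quiver of type $A_{n-1}$.
The sequence begins $1,1,2,9,98,2981,340549$, and Knuth's verdict, quoted in \cite{Ne}, is that ``the enumeration of such paths in Tamari lattices remains mysterious.''
The lattice is not graded: its maximal chains have lengths from $n-1$ to $\binom n2$.
Earlier work treats the two ends of this range.
Nelson \cite{Ne} showed that for fixed $i$ the number of chains of length $n+i$ is a polynomial in $n$.
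Fishel and Nelson \cite{FN} showed that the longest chains are in bijection with the standard tableaux of shifted staircase shape, so that their number is
\[
 g_n=\binom n2!\,\prod_{i=1}^{n-1}\frac{(i-1)!}{(2i-1)!}.
\]
See \cite{LPS} for random tableaux of this shape and \cite{DF,BCLT} for longest chains in related lattices.
To our knowledge, no asymptotic formula for $M_n$ was known.

In this article we give such a formula.
The \defn{deficiency} of a maximal chain is $\binom n2$ minus its length.
Let $M_n(z)$ be the sum of $z^k$ over all maximal chains, where $k$ is the deficiency.

\begin{theorem}\label{thm:main}
Let $\theta>0$ be the constant defined in \eqref{eq:theta}.
There is a continuous function $\Psi:[0,\infty)\to(0,\infty)$ such that
\[
 M_n(z)=\bigl(\Psi(z)+o(1)\bigr)\,n^{\theta z}\,g_n\qquad(n\to\infty),
\]
uniformly for $z$ in bounded subsets of $[0,\infty)$.
\end{theorem}

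\begin{corollary}\label{cor:main}
There is a constant $C>0$ such that
\[
 M_n\sim C\,n^{\binom n2+\frac{23}{24}+\theta}\left(\frac{e^{1/4}}{2\sqrt2}\right)^{n^2}\left(\frac4{\sqrt e}\right)^{n}.
\]
If $k_n$ is the deficiency of a uniformly random maximal chain of $\T_n$, then $(k_n-\theta\log n)/\sqrt{\theta\log n}$ converges in law to a standard normal variable.
\end{corollary}

Thus almost every maximal chain is within $O(\log n)$ steps of being longest, although the longest chains form a vanishing fraction of the total.

In Section~\ref{sec:tamari} we cut a maximal chain into excursions away from the spine, which is the union of the longest chains.
In Section~\ref{sec:operators} we encode the chains inside the spine by a family of contractions.
This uses two classical tools, Proctor's action of $\mathfrak{sl}_2$ on strict partitions \cite{Pr} and neutral free fermions \cite{DJKM}.
The main step is in Section~\ref{sec:excursions}, where we bound the operator which counts the excursions of any given deficiency.
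In Section~\ref{sec:asymptotics} we sum over all excursions, and we end by discussing arbitrary $\nu$.

\section{Tamari orders}\label{sec:tamari}
We begin with the combinatorics of a single maximal chain.
Throughout, $r=n-1\ge2$ and $N=\binom n2$.

\subsection{Dyck paths and cells}
A \defn{Dyck path} of height $n$ is a path from $(0,0)$ to $(n,n)$ with north and east steps which stays weakly above $(\mathsf{NE})^n$.
A cover in $\T_n$ exchanges an east step with the shortest nonempty Dyck factor which follows it.
Let $d(a)$ be the height of the shortest Dyck factor starting with the $a$-th north step; this is the touch distance function of \cite{De}.
We recall some standard facts, see \cite{HT} and \cite[Proposition 5]{BFP}.
The map $D\mapsto d$ is a bijection onto the functions with $1\le d(a)\le n+1-a$ such that $j+d(j)\le a+d(a)$ whenever $a<j<a+d(a)$.
The Tamari order is the pointwise order on these functions.
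A cover increases a single value $d(a)$ by $d(a+d(a))$.
Finally, $\T_n$ is self-dual.

A \defn{cell} is an interval of integers $c=[a,b]$ with $1\le a\le b\le r$.
It lies in \defn{row} $a$ and \defn{column} $b$ and has \defn{length} $|c|=b-a+1$.
Its \defn{prefixes} and \defn{suffixes} are the cells $[a,i]$ and $[i,b]$ with $i\in c$.
There are $N$ cells.
To a Dyck path $D$ we attach the set
\[
 \cC(D)=\{[a,b]: b-a+1<d(a)\}.
\]
By the facts above, $\T_n$ is the inclusion order on those sets of cells which are closed under prefixes and under \defn{concatenation} $[a,i],[i+1,b]\mapsto[a,b]$.
A cover adds the shortest absent cell $[a,i]$ of some row, together with all $[a,b]$ such that $[i+1,b]\in\cC(D)$.
We call $[a,i]$ the \defn{label} of the cover.

\subsection{The spine}
Order the cells by $[a,b]\le[a',b']$ if $a\le a'$ and $b\le b'$.
This is the shifted staircase poset.
Each of its order ideals is closed under prefixes and concatenation, and so is an element of $\T_n$.
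These elements form the \defn{spine} (the term is from \cite{Th}).
We identify an ideal with the set of its nonzero row lengths, called its \defn{parts}, which is an arbitrary subset of $\{1,\dots,r\}$.
Adding a cell of length $j\ge2$ replaces the part $j-1$ by $j$, and adding a cell of length $1$ creates the part $1$.
A cover starting at an ideal adds exactly one cell, since $[a,b]\le[i+1,b]$.

\subsection{Missing cells and inversions}
Take a maximal chain and assign strictly increasing real times to its steps.
A cell $c$ is \defn{present} if it is the label of a step, in which case $y(c)$ denotes the time of that step.
Otherwise it is \defn{missing}.
The deficiency is the number of missing cells.
An \defn{inversion} is a pair $(c,c')$ of present cells with $c<c'$ and $y(c)>y(c')$.
It \defn{straddles} $t$ if $y(c')\le t<y(c)$.

\begin{example}
The lattice $\T_3$ has two maximal chains.
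The longer one has labels $[1,1],[1,2],[2,2]$ and lies in the spine.
The shorter one has labels $[2,2],[1,1]$, which form an inversion, and $[1,2]$ is missing.
Thus $M_3(z)=1+z$.
The next case is $M_4(z)=2+2z+4z^2+z^3$.
\end{example}

The next lemma is an elementary form of the Harder--Narasimhan description of maximal green sequences, compare \cite{Ig}.

\begin{lemma}\label{lem:inv}
The following hold for every maximal chain.
\begin{enumerate}
\item If $([a,b],[a',b'])$ is an inversion, then $b<a'$ and every $[i,j]$ with $a\le i\le b$ and $a'\le j\le b'$ is missing.
\item If $[a,b]$ is missing, then for some $a\le i<b$ every $[a',b']$ with $a\le a'\le i<b'\le b$ is missing. Moreover, a prefix and a suffix of $[a,b]$ form an inversion.
\item The chain is outside the spine at time $t$ if and only if an inversion straddles $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P(c)$ be the time at which $c$ is added, and let $Q(c)\le P(c)$ be the minimum of $P$ over the suffixes of $c$.
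Passing to a prefix weakly decreases $P$.
By closure under concatenation, no proper suffix of a label is added before it.
Any other new cell $[a,b]$ has a suffix $[i+1,b]$ which was added earlier.
So $c$ is present if and only if $P(c)=Q(c)$, and then both equal $y(c)$.

Let $c=[a,b]$ and $c'=[a',b']$ satisfy $c\le c'$ and $Q(c)>P(c')$.
If $a'\le b$, then $Q(c)\le P([a',b])\le P(c')$, which is absurd.
So $b<a'$, and for $i\in c$ and $j\in c'$ we have
\[
 P([i,j])\ge P([i,b])\ge Q(c)>P(c')\ge P([a',j])\ge Q([i,j]).
\]
Hence $[i,j]$ is missing.
This proves (1).
It also proves the first claim of (2), on taking for $c$ the label $[a,i]$ of the step which adds the missing cell $[a,b]$, and $c'=[i+1,b]$.

Every cell $e$ has a present prefix of time $P(e)$, namely the label of the step which adds it.
It also has a present suffix of time $Q(e)$, namely a suffix minimising $P$.
If $Q(e)\le t<P(e)$, these two form an inversion straddling $t$.
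This completes (2).
A prefix-closed set which is not an ideal contains some $[a+1,b]$ but not $e=[a,b]$, which gives one direction of (3).
The other direction is clear.
\end{proof}

In particular the spine is the union of the chains of length $N$, so it is preserved by the self-duality of $\T_n$.

\subsection{Excursions}
An \defn{excursion} is a saturated chain of length at least $2$ from an ideal $I$ to an ideal $I'$ with no ideal in between.
Its \defn{deficiency} is $k=|I'|-|I|-(\text{length})$.
Every maximal chain splits uniquely into excursions and steps inside the spine, and the deficiencies add up.
We apply Lemma~\ref{lem:inv} to an excursion by completing it to a maximal chain with steps inside the spine.
All $k$ missing cells and all inversions then lie in $I'\setminus I$, and $k\ge1$.
Let $k_a$ and $k^b$ be the numbers of missing cells in row $a$ and in column $b$.

\begin{lemma}\label{lem:range}
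In an excursion of deficiency $k$, every missing cell $[a,b]$ has length at most $2\max(k_a,k^b)$.
The missing cells are all contained in one interval of at most $4k$ integers.
\end{lemma}
\begin{proof}
With $i$ as in Lemma~\ref{lem:inv}(2) we have $k_a\ge b-i$ and $k^b\ge i-a+1$, which is the first claim.
The union of the missing cells therefore has at most $2\sum k_a+2\sum k^b=4k$ elements, and it remains to show that it is an interval.
If not, there is a cell $e=[i,i+1]$ contained in no missing cell, while both $[1,i]$ and $[i+1,r]$ contain missing cells.
By Lemma~\ref{lem:inv}(1), the cell $e$ belongs to no inversion, and every inversion lies within $[1,i]$ or within $[i+1,r]$.
Those of the first kind end before $y(e)$ and those of the second kind start after $y(e)$.
Both kinds occur, by Lemma~\ref{lem:inv}(2).
So the excursion returns to the spine at the intermediate time $y(e)$, a contradiction.
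\end{proof}

\begin{lemma}\label{lem:simple}
The excursions of deficiency $1$ are in bijection with the saturated chains $I_0\subset\dots\subset I_p$ in the spine, $p\ge0$, such that $I_0$ has no part $1$ or $2$ and no step creates a part.
The excursion has length $p+2$, starts at $I_0$, and ends at $I_p$ with the parts $1$ and $2$ added.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inv}, the missing cell is some $[a,a+1]$ and the only inversion is $([a,a],[a+1,a+1])$.
So the first label is $[a+1,a+1]$ and the last is $[a,a]$.
As there is no other inversion, the initial ideal has exactly $a-1$ rows and contains $[a-1,a+1]$ if $a>1$.
For the same reason, the other labels lie in the first $a-1$ rows and are added in an order compatible with the poset.
This gives the chain $I_0\subset\dots\subset I_p$.
Conversely, given such a chain with $a-1$ rows, the sets
\[
 I_0,\quad I_0\cup\{[a+1,a+1]\},\ \dots,\ I_p\cup\{[a+1,a+1]\},\quad I_p\cup\{[a,a],[a,a+1],[a+1,a+1]\}
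\]
are closed under prefixes and concatenation, and they form an excursion.
\end{proof}

\section{Operators on the spine}\label{sec:operators}
In this section we study chains inside the spine.
We work in the complex Hilbert space which has the ideals as an orthonormal basis, with inner product linear in the second variable.
The empty and the full ideal are $\zero$ and $\one$.
We often use that the operator norm is monotone on matrices with nonnegative entries.
From now on $C$ denotes a constant which may change from line to line.
Unless stated otherwise, constants depend only on a fixed upper bound for $z$.

\subsection{A change of time}
Let $E_j$ add a cell of length $j$ to an ideal, giving $0$ if this is impossible.
Put $U_0=\sum_jE_j$ and $HI=|I|\,I$.
An entry of $e^{tU_0}$ is the total volume of the \defn{timed chains} in the spine between two given ideals, meaning saturated chains with increasing times in $[0,t]$ attached to their steps.
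Put
\[
 \beta_j=\frac{\sqrt{(r+j)(r-j+1)}}{r},\qquad b_1=\frac{\beta_1}{\sqrt2},\qquad b_j=\beta_j\quad(j\ge2),\qquad U=\sum_{j=1}^r b_jE_j .
\]
Let $n_j$ be the projection on the ideals having the part $j$, so that $H=\sum jn_j$.
We have $[E_1,E_1^*]=2n_1-1$, $[E_j,E_j^*]=n_j-n_{j-1}$ for $j\ge2$, and $[E_i,E_j^*]=0$ for $i\ne j$.
This gives Proctor's $\mathfrak{sl}_2$ relations \cite{Pr} in unitary form:
\begin{equation}\label{eq:sl2}
 [H,U]=U,\qquad r^2[U,U^*]=2H-N.
\end{equation}

Fix an integer $K$ with $1\le K\le r^2/2$, which will be the largest deficiency allowed for one excursion.
Put $L=N+2K$ and $\omega=r^2/(2L)\in[\frac14,1]$.
For $0<\tau<\pi r$ let
\[
 t=L\sin^2\frac{\tau}{2r},\qquad \sigma=r\sin\frac\tau r,\qquad \rho=\frac{dt}{d\tau}=\frac{\sigma}{4\omega},\qquad u=\frac12\log\frac{t}{L-t}.
\]
Then $du=d\tau/\sigma$ and $\sigma=r/\cosh u$, and $\sigma$ is a concave $1$-Lipschitz function of $\tau$.
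Primed letters refer to a second time $\tau'\ge\tau$, and $\sigma_*=\min(\sigma,\sigma')$.

Our maximal chains will be timed in the interval $K\le t\le L-K$, which has length $N$.
Let $[\tau_0,\tau_1]$ be the corresponding range of $\tau$.
There we have
\begin{equation}\label{eq:sigmaK}
 \sigma^2=\frac{4r^2t(L-t)}{L^2}\ge\frac{2r^2K}{L}\ge K.
\end{equation}
Define a positive diagonal operator $\Lambda(\tau)$ and a unitary operator $R(\tau)$ by
\[
 \Lambda(\tau)I=\Bigl(\cos\frac\tau{2r}\Bigr)^N\Bigl(\prod_{c\in I}\frac{b_{|c|}}{\rho}\Bigr)I,\qquad R(\tau)=e^{\tau(U-U^*)/2},
\]
and set
\[
 \cU(\tau',\tau)=\Lambda(\tau')\,e^{(t'-t)U_0}\,\Lambda(\tau)^{-1},\qquad H_\tau=R(\tau)HR(\tau)^{-1},\qquad \Omega_\tau=R(\tau)\zero .
\]

\begin{lemma}\label{lem:gauge}
The generator of $\cU$ is $\frac12(U-U^*)-H_\tau/\sigma$, and
\begin{equation}\label{eq:U}
 \cU(\tau',\tau)=R(\tau')\,e^{-(u'-u)H}\,R(\tau)^{-1}.
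\end{equation}
The vectors $\Lambda(\tau)^{-1}\Omega_\tau$ and $\Lambda(\tau)\Omega_\tau$ are positive multiples of $e^{tU_0}\zero$ and $e^{(L-t)U_0^*}\one$ respectively.
Moreover
\[
 \ip{\Omega_{\tau_0}}{\zero}=\ip{\one}{\Omega_{\tau_1}}=(1-K/L)^{N/2},\qquad \ip{\one}{\cU(\tau_1,\tau_0)\zero}=(1+K/N)^{-N}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:sl2},
\begin{equation}\label{eq:Htau}
 H_\tau=\tfrac N2+\cos(\tau/r)\bigl(H-\tfrac N2\bigr)-\tfrac\sigma2(U+U^*).
\end{equation}
Since $\Lambda E_j\Lambda^{-1}=b_jE_j/\rho$, the generator of $\cU$ is
\[
 U-\frac{\cos(\tau/r)}{\sigma}H-\frac{N(1-\cos(\tau/r))}{2\sigma}=\frac{U-U^*}2-\frac{H_\tau}\sigma .
\]
The right hand side of \eqref{eq:U} has the same generator, which proves \eqref{eq:U}.

The $\mathfrak{sl}_2$-module generated by $\zero$ is the $N$-th symmetric power of $\mathbb C^2$, and its highest weight vector is $\one$.
On $\mathbb C^2$ we have $H=\operatorname{diag}(0,1)$, and $R(\tau)$ is the rotation by $\tau/2r$.
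This gives the three inner products, and also $R(\pi r)\zero=\one$.
By \eqref{eq:U}, $\Omega_\tau$ is then the limit of $\cU(\tau,\tau'')\zero$ as $\tau''\to0$ and of $\cU(\tau'',\tau)^*\one$ as $\tau''\to\pi r$.
The remaining claim follows.
\end{proof}

\subsection{Fermions}
For $1\le j\le r$ let $\phi_j$ add the part $j$ to an ideal, with the sign $(-1)^{\#\{\text{parts}>j\}}$, giving $0$ if $j$ is already a part.
Let $\phi_{-j}=(-1)^j\phi_j^*$ and $\phi_0=(-1)^{\#\{\text{parts}\}}/\sqrt2$.
These are neutral fermions \cite{DJKM}.
Let $(e_j)$ be the standard basis of $\ell^2(\mathbb Z)$.
For $v=\sum_{|j|\le r}v_je_j$ we call $\phi(v)=\sum v_j\phi_j$ a \defn{field}.
One checks that
\[
 \phi(v)\phi(w)^*+\phi(w)^*\phi(v)=\ip wv,\qquad b_jE_j=\beta_j\phi_j\phi_{j-1}^*,
\]
so that $\norm{\phi(v)}\le\norm v$, and that
\[
 [U,\phi_j]=\beta_{j+1}\phi_{j+1},\qquad [U^*,\phi_j]=\beta_j\phi_{j-1},\qquad [H,\phi_j]=j\phi_j .
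\]
Let $S_re_j=\beta_{j+1}e_{j+1}$ for $-r\le j<r$, and $S_re_j=0$ otherwise.
By \eqref{eq:Htau} we have $[H_\tau,\phi(v)]=\sigma\phi(hv)$, where
\[
 he_j=\frac{j\cos(\tau/r)}{\sigma}\,e_j-\frac12(S_r+S_r^*)e_j\qquad(|j|\le r).
\]
We set $he_j=0$ for $|j|>r$.
The vectors $f_m$ defined by $\phi(f_m)=R(\tau)\phi_mR(\tau)^{-1}$ are orthonormal and satisfy $hf_m=(m/\sigma)f_m$.
For large $\sigma$ we compare $h$ with $h_\infty=-\frac12(S+S^*)$, where $Se_j=e_{j+1}$.
On identifying $e_j$ with the function $e^{ij\alpha}$ on the circle, $h_\infty$ is multiplication by $-\cos\alpha$.

\subsection{Forbidding steps}
Let $F(\tau)\subseteq\{1,\dots,r\}$ be piecewise constant.
Let $\cU_F$ be obtained from $\cU$ by forbidding cells whose length is in $F(\tau)$ to be added at time $\tau$.
In other words, we subtract $\sum_{j\in F(\tau)}b_jE_j$ from the generator.
Each short forbidden length has a fixed cost per unit of time.

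\begin{lemma}\label{lem:frozen}
There are absolute constants $A\ge2$ and $c_0>0$ such that
\[
 \norm{\cU_F(\tau',\tau)}\le\exp\Bigl(-c_0\int_\tau^{\tau'}\#\{j\in F(s):Aj\le\sigma(s)\}\,ds\Bigr).
\]
\end{lemma}
\begin{proof}
Fix a small $\eta>0$.
Write $v=v^-+v^0+v^+$ for the spectral decomposition of $v$ with respect to $h$ and the intervals $(-\infty,-\eta)$, $[-\eta,\eta]$ and $(\eta,\infty)$.
Along any sequence with $j\ge1$ and $j/\sigma\to0$, the entries of $h$ at bounded distance from $(j,j)$ converge to those of $h_\infty$.
So the spectral measures of vectors in the span of $e_{j-1}$ and $e_j$ converge in moments, and hence weakly, to compactly supported measures without atoms.
Therefore
\[
 \ip{e_{j-1}^-}{e_j}\to\frac{\sqrt{1-\eta^2}}\pi,\qquad \norm{e_{j-1}^0}^2\to\frac2\pi\arcsin\eta .
\]
We can thus choose $\eta$, and then $A$, so that $\re\ip{e_{j-1}^-}{e_j}-\norm{e_{j-1}^0}\ge\frac14$ and $\frac12\le\beta_j\le2$ whenever $1\le j\le\sigma/A$.

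Let $\xi$ be a unit vector, and put $p_j=\norm{\phi(e_{j-1}^-)\xi}$ and $q_j=\norm{\phi(e_{j-1}^+)^*\xi}$.
Changing to the basis $(f_m)$ shows that $\sum p_j^2$ and $\sum q_j^2$ are both at most
\[
 \sum_{m>\eta\sigma}\ip{\xi}{R(\tau)n_mR(\tau)^{-1}\xi}\le\frac{\ip\xi{H_\tau\xi}}{\eta\sigma}.
\]
Split $e_{j-1}$ into its three components and anticommute $\phi(e_{j-1}^-)^*$ to the left.
For $j\le\sigma/A$ this gives
\[
 \re\ip{\xi}{\phi_j\phi_{j-1}^*\xi}\ge\tfrac14-p_j-q_j\ge\tfrac18-4(p_j^2+q_j^2).
\]
With $F'=\{j\in F:Aj\le\sigma\}$ we obtain
\begin{equation}\label{eq:damp}
 \frac{\ip\xi{H_\tau\xi}}{\sigma}+\frac\eta{16}\sum_{j\in F'}\re\ip\xi{b_jE_j\xi}\ge\frac{\eta}{256}\,|F'|.
\end{equation}
The matrix $\cU_F$ is nonnegative.
It is entrywise at most the propagator obtained by subtracting only $\frac\eta{16}\sum_{j\in F'}b_jE_j$ from the generator of $\cU$.
By Lemma~\ref{lem:gauge} and \eqref{eq:damp}, the Hermitian part of this new generator is at most $-\eta|F'|/256$.
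\end{proof}

\subsection{The exponent}
For $m\in\mathbb Z$ and $s\ge0$ let
\[
 \kappa_m(s)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\exp\bigl(im\alpha-se^{i\alpha}\bigr)\,d\alpha .
\]
For integers $j_1,\dots,j_{2m}$ and reals $s_1\ge\dots\ge s_{2m}$, let $\langle(j_1,s_1)\cdots(j_{2m},s_{2m})\rangle$ be the Pfaffian of the skew-symmetric matrix with entries $(-1)^{j_q}\kappa_{j_p+j_q}(s_p-s_q)$ for $p<q$.
Define
\begin{multline}\label{eq:x}
 x(s)=\sum_{p\ge0}(-1)^{p+1}\int_{s>s_1>\dots>s_p>0}\bigl\langle(2,s)(1,s)\,(1,s_1)(0,s_1)\cdots(1,s_p)(0,s_p)\\
 (-1,0)(-2,0)(2,0)(1,0)\bigr\rangle\,ds_1\cdots ds_p
\end{multline}
and
\begin{equation}\label{eq:theta}
 \theta=4\int_0^\infty x(s)\,ds .
\end{equation}
By Hadamard's inequality, a Pfaffian of size $m$ whose entries have modulus at most $1$ is at most $m^{m/4}$ in modulus.
So \eqref{eq:x} converges locally uniformly and $x$ is continuous.
We now explain where it comes from.

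\begin{lemma}\label{lem:twopoint}
Let $\sigma\ge1$ and $|j|,|l|\le2$.
Then $|\ip{f_m}{e_l}|\le C\sigma^{-1/10}$ for $|m|\le\frac12\sigma^{4/5}$.
If $s=\tau'-\tau\le\sigma/2$, then
\[
 \bigl|\ip{\Omega_{\tau'}}{\phi_j\,\cU(\tau',\tau)\,\phi_l\,\Omega_\tau}-(-1)^l\kappa_{j+l}(s)\bigr|\le C(1+s)^4\sigma^{-1/10}.
\]
\end{lemma}
\begin{proof}
Let $\norm v_\star^2=\sum(1+|i|)^2|v_i|^2$.
Both $\norm{(h-h_\infty)v}$ and $\norm{(S_r-S_r^*-S+S^*)v}$ are at most $C\norm v_\star/\sigma$.
Also $\norm{e^{i\lambda h_\infty}e_l}_\star$ and $\norm{e^{\lambda(S-S^*)/2}e_l}_\star$ are at most $C(1+|\lambda|)$ for real $\lambda$.
Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
 \norm{(e^{i\lambda h}-e^{i\lambda h_\infty})e_l}+\norm{(e^{\lambda(S_r-S_r^*)/2}-e^{\lambda(S-S^*)/2})e_l}\le C(1+\lambda^2)/\sigma .
\end{equation}
By Fourier inversion, $\norm{(f(h)-f(h_\infty))e_l}\le C\norm f_{C^4}/\sigma$ for every smooth $f$ supported in $[-2,2]$.
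Take a cutoff $0\le\chi\le1$ which equals $1$ on $\sigma^{-1/5}\le|\lambda|\le1$, is supported in $\frac12\sigma^{-1/5}\le|\lambda|\le2$, and has $\norm\chi_{C^4}\le C\sigma^{4/5}$.
Then $\norm{(1-\chi)(h_\infty)e_l}\le C\sigma^{-1/10}$, so the same holds with $h$ in place of $h_\infty$.
This proves the first claim.

By \eqref{eq:U}, the inner product in the second claim equals
\[
 (-1)^j\ip{e^{-s(S_r-S_r^*)/2}e_{-j}}{f(h)e_l},
\]
where $f(\lambda)=e^{-\sigma(u'-u)\lambda}$ for $\lambda>0$, $f(0)=\frac12$, and $f(\lambda)=0$ for $\lambda<0$.
Here $\sigma(u'-u)=s+O(s^2/\sigma)$.
Write $f=f\chi+f(1-\chi)$ and use \eqref{eq:duhamel}.
Up to the stated error we get $(-1)^j\ip{e_{-j}}{e^{sS}\mathbf 1_{h_\infty>0}\,e_l}$, which is $(-1)^l\kappa_{j+l}(s)$.
\end{proof}

The operator $B=E_1E_2E_1=\phi_2\phi_1$ adds the parts $1$ and $2$.
The projection on the ideals without these parts is $B^*B=-\phi_{-1}\phi_{-2}\phi_2\phi_1$.
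In view of Lemma~\ref{lem:simple} we put
\[
 Y(\tau',\tau)=B\,\cU_{\{1\}}(\tau',\tau)\,B^*B .
\]

\begin{lemma}\label{lem:x}
For $\sigma\ge1$ and $s=\tau'-\tau\le\sigma/2$ we have
\[
 |\ip{\Omega_{\tau'}}{Y(\tau',\tau)\Omega_\tau}-x(s)|\le Ce^{Cs^2}\sigma^{-1/10}.
\]
Moreover $0\le x(s)\le e^{-c_0s}$ and $x(0)=1/(3\pi)$.
In particular $0<\theta<\infty$.
\end{lemma}
\begin{proof}
Expand $\cU_{\{1\}}$ around $\cU$ in powers of the perturbation $-\beta_1\phi_1\phi_0$.
Conjugation by $\cU$ sends fields to fields, and $\cU$ and $\cU^*$ carry the vectors $\Omega_\tau$ to one another.
So by Wick's theorem the $p$-th integrand is $(-1)^{p+1}\beta_1^p$ times a Pfaffian of size $m=2p+6$, whose entries are the inner products in Lemma~\ref{lem:twopoint}.
They have modulus at most $1$.
Replacing them by their limits, and $\beta_1=1+O(1/r)$ by $1$, gives \eqref{eq:x}.
The partial derivatives of a Pfaffian are smaller Pfaffians, so the total error is at most
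\[
 C(1+s)^4\sigma^{-1/10}\sum_{p\ge0}\frac{(2s)^p}{p!}\,m^{2+m/4}\le Ce^{Cs^2}\sigma^{-1/10}.
\]
Now fix $s$ and let $\sigma\to\infty$.
The entries of $Y$ and $\Omega_\tau$ are nonnegative, and $\norm Y\le e^{-c_0s}$ by Lemma~\ref{lem:frozen}.
This gives the bounds on $x(s)$.
Finally $Y(\tau,\tau)=B$, so $x(0)=-\kappa_3(0)=1/(3\pi)$.
\end{proof}

\section{The weight of an excursion}\label{sec:excursions}
We now attach operators to excursions.
Let $X_k^0(t)$ be the matrix whose $(I',I)$ entry is the sum of $t^{m-2}/(m-2)!$ over all excursions from $I$ to $I'$ of deficiency $k$, where $m$ is the length.
For $\tau_0\le\tau<\tau'\le\tau_1$ put
\[
 X_k(\tau',\tau)=\rho\rho'\,\Lambda(\tau')\,X_k^0(t'-t)\,\Lambda(\tau)^{-1},\qquad X=\sum_{k=1}^Kz^kX_k .
\]
Apart from the factors $\Lambda$, an entry of $X_k$ integrates over the timed excursions with first step at $\tau$ and last step at $\tau'$, where a step at time $y$ has weight $\rho(y)$.

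\subsection{Arbitrary deficiency}
The following bound says that every missing cell costs a factor of order $1/\sigma$.

\begin{proposition}\label{prop:exc}
There are absolute constants $C$ and $c_1>0$ such that for $1\le k\le K$ and $\tau_0\le\tau<\tau'\le\tau_1$,
\[
 \norm{X_k(\tau',\tau)}\le(C/\sigma_*)^k\,e^{-c_1(\tau'-\tau)}.
\]
\end{proposition}
\begin{proof}
We project a timed excursion to a timed chain in the spine, in such a way that only $O(k)$ cells are affected.
Let the excursion go from $I$ to $I'$, and put $\Sigma=I'\setminus I$.
In this proof, present and missing cells are always cells of $\Sigma$.

\smallskip
\textbf{The projection.}
Call $c=[a,b]$ \defn{row-short} if $|c|\le\min(k_a,\sqrt k)$, and \defn{column-short} if $|c|\le\min(k^b,\sqrt k)$.
For an inversion $(c,c')=([a,b],[a',b'])$, Lemma~\ref{lem:inv}(1) gives $k_a\ge|c'|$, $k^{b'}\ge|c|$ and $k\ge|c||c'|$.
Hence $c$ is row-short or $c'$ is column-short.
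For $c\in\Sigma$ define
\[
 G(c)=\max\bigl(\{\tau\}\cup\{y(c'):c'\le c,\ c'\text{ present and not row-short}\}\bigr).
\]
Put $G=\tau$ on $I$ and $G=\tau'$ on the cells outside $I'$.
In this proof we also use the word cell for the other nonempty integer intervals $[a,b]$.
For these we put $G=\tau'$ if $b>r$, and $G=\tau$ otherwise.
Then $G$ is order preserving, and for every present cell $c$,
\begin{equation}\label{eq:Gy}
 y(c)\le G(c)\text{ unless $c$ is row-short},\qquad y(c)\ge G(c)\text{ unless $c$ is column-short}.
\end{equation}
Adding each $c\in\Sigma$ at time $G(c)$, with ties broken lexicographically, gives the \defn{projected chain} from $I$ to $I'$ in the spine.

A present cell is \defn{regular} if $y(c)=G(c)$, \defn{late} if $y(c)>G(c)$, and \defn{early} if $y(c)<G(c)$.
Late, early and missing cells are \defn{irregular}.
If $c\in\Sigma$ and $G(c)>\tau$, the maximum defining $G(c)$ is attained at a regular cell.
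So an irregular cell either has $G=\tau$ or covers a cell with the same value of $G$.

\smallskip
\textbf{Lines.}
For each $a$ with $k_a>0$, the cells of row $a$ of length at most $2k_a+1$ form a \defn{line}.
For each $b$ with $k^b>0$, so do the cells of column $b$ of length at most $2k^b+1$.
There are $p\le2k$ lines, with at most $6k$ cells in total.
By Lemma~\ref{lem:range} and \eqref{eq:Gy}, every irregular cell lies on a line.
Write $c\pm1=[a\pm1,b\pm1]$.
The \defn{window} of a line $\ell$ is the interval $[G(\min\ell-1),G(\max\ell+1)]$, and $W_\ell$ is its length.

Let $c$ be a late cell in row $a$.
One of the $k_a+1$ longest cells on the line of this row is not missing.
That cell either has $G=\tau'$, or is present, later than $c$ and not row-short.
Hence the window contains $[G(c),y(c)]$.
In the same way, if $c$ is early then the window of its column contains $[y(c),G(c)]$.
Every $s\in[\tau,\tau')$ is straddled by an inversion $(c,c')$.
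Since $G(c)\le G(c')$, we have $G(c)\le s<y(c)$ or $y(c')\le s<G(c')$.
So the windows cover $[\tau,\tau')$, and
\begin{equation}\label{eq:cover}
 \tau'-\tau\le\sum_\ell W_\ell .
\end{equation}

\smallskip
\textbf{Patterns.}
Call a cell \defn{marked} if each of its endpoints differs by at most $1$ from that of some cell on a line.
The cells marked by a given line lie in three rows or in three columns, and their values of $G$ lie in its window.
The first label $c'$ of the excursion is marked.
Indeed, it belongs to an inversion $(c,c')$, and if it is regular then $G=\tau$ on all cells between $c$ and $c'$, so that $c'$ covers an irregular cell.
Similarly the last label is marked.

The \defn{pattern} of the timed excursion consists of the following data, up to the translation $c\mapsto c+1$:
\begin{itemize}
\item the numbers $k_a$ and $k^b$;
\item for each marked cell, whether it is regular, late, early or missing, or else lies outside $\Sigma$ with $G=\tau$ or with $G=\tau'$;
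\item which marked cells are the first and the last label;
\item for each irregular cell, either the fact that $G=\tau$, or a cell which it covers and which has the same value of $G$.
\end{itemize}
By Lemma~\ref{lem:range} there are at most $C^k$ patterns, so we may fix one.
The \defn{marked times} are the $y(c)$ for the marked present cells other than the first and the last label.
They determine $G$ on all marked cells.

\smallskip
\textbf{The unmarked cells.}
Fix the marked times.
The projected chain then determines the timed excursion: any marked step locates the pattern, and all unmarked cells of $\Sigma$ are regular.
If $c$ and $c+1$ are both marked, the projected chain adds no cell of length $|c|$ strictly between the times $G(c)$ and $G(c+1)$.
Let $F$ record these forbidden lengths.

The integral over everything except the marked times is therefore entrywise at most
\[
 \prod_{c\text{ missing}}\frac1{\rho(G(c))}\prod_{c\text{ late or early}}\frac{\rho(y(c))}{\rho(G(c))}
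\]
times a time-ordered product of propagators $\cU_F$ and of one operator $b_{|c|}E_{|c|}$ for each marked $c\in\Sigma$.
Here we used $\Lambda E_j\Lambda^{-1}=b_jE_j/\rho$.
The product over the missing cells is at most $(4/\sigma_*)^k$.
By Lemma~\ref{lem:frozen}, the product of operators has norm at most $C^ke^{-c_0\Phi}$, where
\[
 \Phi=\sum_{c,\,c+1\text{ marked}}\operatorname{meas}\{s\in[G(c),G(c+1)]:\sigma(s)\ge A|c|\}.
\]
The window of a line $\ell$ is covered by the intervals $[G(c),G(c+1)]$ with $c\in\ell$ or $c=\min\ell-1$.
These cells have length at most $|\ell|$, and each cell is used by at most four lines.
The set where $\sigma<A|\ell|$ has measure at most $\pi A|\ell|$.
Hence
\begin{equation}\label{eq:Phi}
 \sum_\ell W_\ell\le4\Phi+6\pi Ak .
\end{equation}

\smallskip
\textbf{The marked times.}
Put $w_\ell=\lceil W_\ell\rceil+1$ and $w=\sum_\ell w_\ell\ge p$.
Let $m_\ell=\lfloor G(c)-\tau\rfloor$, where $c$ is the cell of length $1$ on $\ell$.
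We use the inequality $v^j/j!\le\eta^{-j}e^{\eta v}$ with $\eta=\min(1,c_0/104)$.

Fix $w$.
The $m_\ell$ are weakly increasing in an order given by the pattern, and they lie in $[0,w]$ by \eqref{eq:cover}.
So there are at most $((2w)^p/p!)^2\le C^ke^{4\eta w}$ choices for all the $w_\ell$ and $m_\ell$.
Fix these too.
The window of $\ell$ now lies in a known interval of length $2w_\ell$.

Assign each late cell to the line of its row, each early cell to the line of its column, and each marked regular cell to a line which marks it.
The marked times assigned to $\ell$ lie in its window.
Since no row or column contains an inversion, they form at most four monotone sequences.
So the marked times range over a set of volume at most $C^ke^{8\eta w}$.

Suppose that $j$ late or early cells are assigned to $\ell$.
Then $j\le\sqrt k$ by \eqref{eq:Gy}.
Since $\sigma$ is $1$-Lipschitz, and $\sigma\ge\sqrt k$ by \eqref{eq:sigmaK}, the product of their ratios $\rho(y(c))/\rho(G(c))$ is at most
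\[
 (1+w_\ell/\sqrt k)^j\le\eta^{-j}e^{\eta w_\ell}.
\]
Finally $e^{-c_0\Phi}\le C^ke^{-c_0w/4}$ by \eqref{eq:Phi}.
Altogether, using \eqref{eq:cover} once more,
\[
 \norm{X_k(\tau',\tau)}\le(C/\sigma_*)^k\sum_{w\ge\tau'-\tau}e^{(13\eta-c_0/4)w}\le(C/\sigma_*)^k\,e^{-c_0(\tau'-\tau)/8}.\qedhere
\]
\end{proof}

Write $s=\tau'-\tau$.
We have $\sigma_*\ge\sqrt k$ and $\sigma/\sigma_*\le1+s$.
So we can sum over $k$, and after decreasing $c_1$ we get, uniformly in $K$,
\begin{equation}\label{eq:Xbound}
 \norm{X(\tau',\tau)}\le C\sigma^{-1}e^{-c_1s},\qquad \norm{X(\tau',\tau)-zX_1(\tau',\tau)}\le C\sigma^{-2}e^{-c_1s}.
\end{equation}

\subsection{Deficiency one}
We next show that $X$ acts almost as a scalar on the low eigenspaces of $H_\tau$.
Put
\[
 X^\circ(\tau',\tau)=\frac{2\omega z\,x(\tau'-\tau)}{\sigma}\,\cU(\tau',\tau),\qquad \Delta=R(\tau')^{-1}(X-X^\circ)R(\tau),\qquad V=(1+H)^{1/16}.
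\]

\begin{proposition}\label{prop:scalar}
There is $c_2>0$ such that, with $\varepsilon(\sigma)=\exp(-c_2\sqrt{\log\sigma})$,
\[
 \norm{V^{-1}\Delta(\tau',\tau)V^{-1}}\le C\,\varepsilon(\sigma)\,\sigma^{-1}e^{-c_2(\tau'-\tau)}\qquad(\tau_0\le\tau<\tau'\le\tau_1).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:Xbound} and $x(s)\le e^{-c_0s}$, we may assume that $\sigma$ is large and that $s\le\eta\sqrt{\log\sigma}$, where $\eta>0$ is a small constant of our choice.
We choose it so that the error in Lemma~\ref{lem:x} is $O(\sigma^{-1/20})$.
By Lemma~\ref{lem:simple},
\[
 X_1=\frac{b_1^2b_2\,\rho}{\rho'^2}\,Y=\frac{2\omega}\sigma\Bigl(1+O\Bigl(\frac{1+s}\sigma\Bigr)\Bigr)Y .
\]
Put $\widetilde Y=R(\tau')^{-1}YR(\tau)$, which is a contraction.
By \eqref{eq:Xbound}, it suffices to bound
\begin{equation}\label{eq:goal}
 \norm{V^{-1}\bigl(\widetilde Y-x(s)e^{-(u'-u)H}\bigr)V^{-1}}
\end{equation}
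by a constant times a fixed negative power of $\sigma$.

Let $d=\lfloor\sigma^{1/20}\rfloor$ and $1\le|m|\le d$.
At every time in $[\tau,\tau']$ and for $|j|\le2$, the anticommutator of $\phi_m$ with $R^{-1}\phi_jR$ is $O(\sigma^{-1/10})$ by Lemma~\ref{lem:twopoint}.
So the commutator of $\phi_m$ with a product of two or four such fields is $O(\sigma^{-1/10})$.
The contractions $R(\tau')^{-1}\cU_{\{1\}}R(\tau)$ have the generator $-H/\sigma-\beta_1R^{-1}\phi_1\phi_0R$, and $[H,\phi_m]=m\phi_m$.
Duhamel's formula now gives $\norm{[\phi_m,\widetilde Y]}\le C(1+s)\sigma^{-1/10}$.

Average $\widetilde Y$ under conjugation by the finite group generated by the $2d$ anticommuting unitaries $\phi_m+\phi_m^*$ and $i(\phi_m-\phi_m^*)$, where $1\le m\le d$.
The result commutes with all of them, and it is within $C(1+s)\sigma^{-1/20}$ of $\widetilde Y$.
Let $\Pi$ project on the ideals whose parts are all at most $d$.
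These unitaries commute with $\Pi$ and act irreducibly on its range, which contains $\zero$.
Schur's lemma and Lemma~\ref{lem:x} therefore give
\[
 \norm{\Pi\widetilde Y\Pi-x(s)\Pi}\le C(1+s)\sigma^{-1/20}.
\]
Since $\norm{(1-\Pi)V^{-1}}\le d^{-1/16}$ and $\norm{(1-e^{-(u'-u)H})V^{-1}}\le(2s/\sigma)^{1/16}$, the required bound on \eqref{eq:goal} follows.
\end{proof}

\section{Asymptotics}\label{sec:asymptotics}
It remains to put the excursions together.

\subsection{Summing over excursions}
For $\tau_0\le\tau\le\tau'\le\tau_1$ let
\[
 \cZ(\tau',\tau)=\sum_{m\ge0}\int\cU(\tau',s_m')X(s_m',s_m)\,\cU(s_m,s_{m-1}')\cdots X(s_1',s_1)\,\cU(s_1,\tau),
\]
where the integral is over $\tau<s_1<s_1'<\dots<s_m<s_m'<\tau'$.
Apart from the factors $\Lambda$, this counts the timed saturated chains of $\T_n$ between two ideals in which every excursion has deficiency at most $K$.
Each chain has weight $z$ to the power of its total deficiency.
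Put $\gamma=\omega\theta z/2$.

\begin{proposition}\label{prop:Z}
There is a bounded decreasing function $\delta$ on $[1,\infty)$, tending to $0$ and independent of $n$ and $K$, such that
\[
 \norm{e^{-\gamma(u'-u)}\cZ(\tau',\tau)-\cU(\tau',\tau)}\le\delta(\sigma_*).
\]
In particular $\norm{\cZ(\tau',\tau)}\le Ce^{\gamma(u'-u)}$.
\end{proposition}
\begin{proof}
Replacing $X$ by $X^\circ$ in the definition of $\cZ$ gives $\zeta(\tau',\tau)\,\cU(\tau',\tau)$ for a scalar $\zeta$.
Consider a Poisson process of intervals $[s,s']$ with $\tau<s<\tau'$ and intensity $2\omega z\,x(s'-s)/\sigma(s)$.
Its total intensity is $\gamma(u'-u)$.
So $e^{-\gamma(u'-u)}\zeta$ is the probability that the intervals are disjoint and end before $\tau'$.
The expected number of violations is at most $C/\sigma_*+C\int_\tau^{\tau'}\sigma(s)^{-2}ds\le C/\sigma_*$.
Thus
\[
 1-C/\sigma_*\le e^{-\gamma(u'-u)}\zeta(\tau',\tau)\le1 .
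\]

Now expand $\cZ$ in powers of $X-X^\circ$, with the factors $\zeta\,\cU$ in between.
We have $\norm{V^2e^{-vH}}\le f(v)$, where $f(v)=1+v^{-1/8}$.
By \eqref{eq:U} and Proposition~\ref{prop:scalar}, the term of order $m\ge1$ has norm at most
\[
 C^me^{\gamma(u'-u)}\int\prod_{i=0}^mf(v_i)\prod_{i=1}^md\mu(s_i,s_i'),\qquad d\mu(s,s')=\frac{\varepsilon(\sigma(s))}{\sigma(s)}\,e^{-c_2(s'-s)}\,ds\,ds'.
\]
Here $v_0,\dots,v_m$ are the increments of $u$ over the $m+1$ gaps.
Since $\sigma\ge1$ is $1$-Lipschitz, both marginals of $\mu$ are at most $C\varepsilon(\sigma)\,du$.
Put
\[
 \vartheta=\sup_{a\in\mathbb R}\int_u^{u'}\varepsilon(r/\cosh v)\,f(|v-a|)^4\,dv .
\]
The function $f^4$ is locally integrable and $\int_0^\infty\varepsilon(e^v)\,dv<\infty$.
So $\vartheta$ is bounded, and it tends to $0$ as $\sigma_*\to\infty$, uniformly in all other parameters.

The domain of integration has $\mu^{\otimes m}$-measure at most $(C\vartheta)^m/m!$.
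The integral of $\prod f(v_i)^2$ is at most $(C\vartheta)^m$.
To see this, integrate the pairs $(s_i,s_i')$ from last to first, using the Cauchy--Schwarz inequality for the last pair, which meets two gaps.
By Cauchy--Schwarz again, the term of order $m$ is at most $e^{\gamma(u'-u)}(C\vartheta)^m/\sqrt{m!}$.
Summing over $m$ completes the proof.
\end{proof}

\subsection{The main theorem}
A maximal chain of deficiency $k$ can be timed in an interval of length $N$ with volume $N^{N-k}/(N-k)!$.
Dividing by the total volume of the longest chains, we are led to
\[
 Z(z)=\frac1{g_n}\sum_{\text{maximal chains}}z^k\prod_{i<k}\Bigl(1-\frac iN\Bigr).
\]
Let $Z_K$ be the part of this sum in which every excursion has deficiency at most $K$.
Cells of length $1$ are never missing, so $k\le r^2/2$ and $Z=Z_{\lfloor r^2/2\rfloor}$.
By Lemma~\ref{lem:gauge},
\begin{equation}\label{eq:ZK}
 Z_K=(1+K/N)^N\ip{\one}{\cZ(\tau_1,\tau_0)\zero}.
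\end{equation}
The increment of $u$ over $[\tau_0,\tau_1]$ is $\log(1+N/K)\le2\log n$.
We first show that large excursions are rare.

\begin{lemma}\label{lem:tail}
We have $Z_1\le Cn^{\theta z}$, and $Z_K-Z_{K-1}\le C^KK^{-K/2}n^{\theta z}$ for $2\le K\le r^2/2$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:ZK} and Proposition~\ref{prop:Z}.
For the second, distinguish an excursion of deficiency exactly $K$.
By Propositions~\ref{prop:exc} and~\ref{prop:Z},
\begin{align*}
 Z_K-Z_{K-1}&\le e^K\iint\norm{\cZ(\tau_1,\tau')}\,z^K\norm{X_K(\tau',\tau)}\,\norm{\cZ(\tau,\tau_0)}\,d\tau\,d\tau'\\
 &\le C^Kn^{\theta z}\iint\sigma_*^{-K}e^{-c_1(\tau'-\tau)}\,d\tau\,d\tau'.
\end{align*}
Now use $\sigma_*^{-K}\le K^{1-K/2}\sigma_*^{-2}$ and $\int_{\tau_0}^{\tau_1}\sigma^{-2}d\tau\le2$.
\end{proof}

\begin{lemma}\label{lem:limit}
For fixed $K$, the ratio $Z_K(z)/N^{\theta z/2}$ converges as $n\to\infty$, uniformly for bounded $z$.
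The limit is positive.
\end{lemma}
\begin{proof}
In this proof constants may depend on $K$.
Fix $q\ge1$ and take $n$ large.
Let $\tau_-$ and $\tau_+$ be the times at which $t=K+q$ and $t=L-K-q$.
At both of them $\sigma\ge\sqrt q$.
By \eqref{eq:Xbound} and Proposition~\ref{prop:Z}, the timed chains which are outside the spine at $\tau_-$ or $\tau_+$ contribute $O(n^{\theta z}/\sqrt q)$ to $Z_K$.
The others are counted by the product $\cZ(\tau_1,\tau_+)\cZ(\tau_+,\tau_-)\cZ(\tau_-,\tau_0)$.

The increment of $u$ over $[\tau_-,\tau_+]$ is $\log(N/(K+q))+o(1)$, and $\gamma=\theta z/2+O(1/n)$.
By Proposition~\ref{prop:Z} and \eqref{eq:U},
\[
 \cZ(\tau_+,\tau_-)=\Bigl(\frac{N}{K+q}\Bigr)^{\theta z/2}\bigl(\Omega_{\tau_+}\Omega_{\tau_-}^*+O(\delta(\sqrt q))+o(1)\bigr).
\]
Put
\[
 \cA_n(q)=\frac{\ip{\Omega_{\tau_-}}{\cZ(\tau_-,\tau_0)\zero}}{\ip{\Omega_{\tau_-}}{\cU(\tau_-,\tau_0)\zero}}.
\]
The denominator is $(1-K/L)^{N/2}$.
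Let $g_-(I)$ and $g_+(I)$ be the numbers of saturated chains in the spine from $\zero$ to $I$ and from $I$ to $\one$.
By Lemma~\ref{lem:gauge},
\begin{equation}\label{eq:A}
 \cA_n(q)=\sum z^{|I|-m}\,\frac{q^m}{m!}\,\frac{g_+(I)}{g_n}\,\frac{N!}{(N-|I|)!}\,\frac{(N+K-q)^{N-|I|}}{(N+K)^N}.
\end{equation}
The sum is over the saturated chains of $\T_n$ from $\zero$ to an ideal $I$ whose excursions have deficiency at most $K$, and $m$ is the length of the chain.
By Lemma~\ref{lem:gauge} and self-duality, the analogous ratio for $\ip{\one}{\cZ(\tau_1,\tau_+)\Omega_{\tau_+}}$ is given by the same sum.
Bounding the two outer factors of the error term by Proposition~\ref{prop:Z}, we obtain
\begin{equation}\label{eq:split}
 \frac{Z_K}{N^{\theta z/2}}=\frac{\cA_n(q)^2}{(K+q)^{\theta z/2}}+O\bigl(\delta(\sqrt q)+q^{-1/2}\bigr)+o(1),
\end{equation}
where the implied constant does not depend on $q$.

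We claim that $\cA_n(q)$ converges.
For fixed $m$ we have $|I|\le(K+1)m$, so the chains of length $m$ in \eqref{eq:A} form a finite set which is the same for all large $n$.
Comparing the two descriptions of $\Omega_\tau$ in Lemma~\ref{lem:gauge} gives
\[
 \frac{g_+(I)}{g_n}=\frac{g_-(I)}{|I|!}\,\frac{(N-|I|)!}{N!}\prod_{c\in I}r^2b_{|c|}^2 .
\]
Hence each term of \eqref{eq:A} converges.
Replacing $q$ by $2q$ multiplies the terms of length $m$ by at least $2^m(1-q/(N+K-q))^N$, and $\cA_n(2q)$ is bounded in $n$ by Proposition~\ref{prop:Z}.
So for fixed $q$ the terms of length $m$ add up to $O(2^{-m})$, uniformly in $n$.
This proves the claim, uniformly for bounded $z$.
As $q$ is arbitrary, \eqref{eq:split} shows that $Z_K/N^{\theta z/2}$ is a uniformly Cauchy sequence.

For positivity, keep only the timed chains which stay in the spine outside $[\tau_-,\tau_+]$.
By \eqref{eq:ZK}, Lemma~\ref{lem:gauge} and Proposition~\ref{prop:Z}, they contribute at least
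\[
 \Bigl(\frac N{K+q}\Bigr)^{\theta z/2}\bigl(1-e^K\delta(\sqrt q)-o(1)\bigr).
\]
It remains to fix $q$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:tail} and~\ref{lem:limit}, $Z(z)/n^{\theta z}$ converges uniformly on bounded sets.
Its limit $\Psi$ is therefore continuous, and it is positive since $Z\ge Z_1$.
We must still remove the factor $\prod_{i<k}(1-i/N)$ from the definition of $Z$.
For $k\le\sqrt n$ this factor is $1+O(1/n)$.
For every $k$ it is at least $(N!/N^N)^{k/N}\ge e^{-k}$.
So the chains with $k>\sqrt n$ contribute at most $2^{-\sqrt n}Z(2ez)=o(1)$ to $M_n(z)/g_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first claim is the case $z=1$ of Theorem~\ref{thm:main}, with $g_n$ expanded by Stirling's formula and its analogue for products of factorials.
For the second, take $z=\exp(s/\sqrt{\theta\log n})$ with $s$ real.
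Then
\[
 \mathbb E\,z^{k_n-\theta\log n}=\frac{\Psi(z)+o(1)}{\Psi(1)}\,n^{\theta(z-1-\log z)}\longrightarrow e^{s^2/2},
\]
and convergence of moment generating functions implies convergence in law.
\end{proof}

\subsection{Arbitrary \texorpdfstring{$\nu$}{nu}}
The same problem can be posed for every $\nu$-Tamari lattice, and the answer depends on $\nu$.
For $\nu=\mathsf E^a\mathsf N^b$ every cover replaces a factor $\mathsf{EN}$ by $\mathsf{NE}$, so all maximal chains have the same length.
For the $m$-Tamari lattices we expect the behaviour found here.

\begin{conjecture}
For each $m\ge2$ there is $\theta_m>0$ such that, for $\nu=(\mathsf{NE}^m)^n$, the proportion of the maximal chains of the $\nu$-Tamari lattice which have maximum length is $n^{-\theta_m+o(1)}$.
\end{conjecture}

Our proof does not cover this case, because we know no substitute for \eqref{eq:sl2}.
Some questions also remain for $m=1$.
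Is there a closed form for $\theta$, or for the constant $\Psi(1)$?
Can $M_n$ be computed exactly in time polynomial in $n$?

\end{document}
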